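\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Pr}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{The Submodular Secretary Problem:\\ A Short Proof via the Classic Stopping Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{submodular secretary problem}, $n$ items arrive in random order, and up to $k$ of them are chosen online to maximize a monotone submodular function. Kesselheim and T\"onnis showed that any offline $\alpha$-approximation, rerun after each arrival, yields competitive ratio $\frac{\alpha}{e}\bigl(1-\frac{\sqrt{k-1}}{(k+1)\sqrt{2\pi}}\bigr)$. Their proof sets up a recursion in two parameters and solves it by a long calculation.

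We give a short proof of this guarantee for the same algorithm, every $k$, and every $\alpha$. We compare the algorithm to the stopping rule of the classic secretary problem, which is paid the value of the \emph{entire} current offline solution if it stops before the capacity is used up. Its payoff can be evaluated directly, so no recursion in two parameters arises. The additive error also improves from $6k^2/n$ to $1/n$.
\end{abstract}

\section{Introduction}

The classic secretary problem asks for the best of $n$ items that are shown in random order, with each decision being final. Its solution is a stopping rule: let $n/e$ items pass, then stop at the first item that ranks first among those seen so far. This rule is easy to analyze because the relative ranks in different rounds are independent.

In the \emph{submodular secretary problem}~\cite{BHZ13,GRST10}, we may accept up to $k$ items from a universe $U$ of size $n$. The accepted set $\ALG$ is evaluated by a monotone submodular function\footnote{We write $v(j\mid S)=v(S\cup\{j\})-v(S)$. The function $v$ is \emph{monotone} if these marginal values are nonnegative, and \emph{submodular} if $v(j\mid S)\geq v(j\mid T)$ whenever $S\subseteq T$ and $j\notin T$.} $v\colon 2^U\to\mathbb{R}_{\geq0}$, which can be queried only on items that have arrived. Let $\OPT$ be a best set of at most $k$ items. An algorithm is \emph{$c$-competitive} if $\Ex{v(\ALG)}\geq(c-o(1))\,v(\OPT)$ for all $v$, where the $o(1)$-term vanishes as $n\to\infty$.

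Kesselheim and T\"onnis~\cite{KT17} generalize the classic rule as follows. After a sample of $n/e$ items, an arriving item is accepted if there is room for it and it belongs to an $\alpha$-approximate solution on the items seen so far. In this paper, we show that the analysis of their algorithm can be reduced to that of the classic rule.

\subsection{Our Contribution}

We give a new proof of the main theorem of~\cite{KT17}, which states that this algorithm is $\frac{\alpha}{e}(1-\varepsilon_k)$-competitive for
\[
\varepsilon_k=\frac{\sqrt{k-1}}{(k+1)\sqrt{2\pi}}\enspace.
\]
The original proof derives a recursion for the value collected from each round onward with each remaining capacity. Most of its work goes into verifying an approximate solution, a double sum of powers of logarithms, by an induction that replaces sums with integrals and tracks the errors.

Our proof needs neither this recursion nor its solution. By submodularity, receiving a random one of $k$ items is at least as good as receiving all of them with probability $1/k$. So we single out one item in each offline solution, call it the item of rank one, and pay the value of the whole solution the first time that such an item arrives after the sample. This time has exactly the distribution of the classic stopping time, which accounts for the factor $\alpha/e$. The other $k-1$ items matter only because they use up capacity. They do so according to independent coin flips, which accounts for the factor $1-\varepsilon_k$.

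Apart from basic probability, the only fact we use without proof is Stirling's inequality $m!\geq\sqrt{2\pi m}\,(m/e)^m$ for integers $m\geq1$. The $o(1)$-term is at most $1/n$, compared to $6k^2/n$ in~\cite{KT17}.

\subsection{Related Work}

The problem is due to Bateni et al.~\cite{BHZ13} and Gupta et al.~\cite{GRST10}. Feldman et al.~\cite{FNS11} achieved ratio $0.170$, which was then improved in~\cite{KT17}. Recently, Abdi et al.~\cite{ABHM26} obtained ratio $1/e$ for every $k$ and the optimal limit $1-1/e$ for $k\to\infty$. These ratios are better, but they are achieved by other algorithms, based on prices or on exact optimization with a smaller sample. For the theorem considered here, which allows an arbitrary approximate black box, we know of no earlier proof besides the original one.

From~\cite{KT17} we keep the idea of measuring an item's contribution against the items selected \emph{after} it, which Klimm and Knaack~\cite{KK26} have also applied to assignment problems. The sampling bound~\eqref{eq:sampling} and the final use of Stirling's inequality appear in~\cite{KT17} as well. The one-step inequality in Proposition~\ref{prop:compare} is familiar from the random greedy algorithm of Buchbinder et al.~\cite{BFNS14}.

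Independence of relative ranks is classical~\cite{Renyi62}, and Kesselheim et al.~\cite{KRTV13} draw the arrival order backwards to analyze online matching. Our ranks are a discrete-time version of the labeling schemes of B\'erczi et al.~\cite{BLSV24}. They number the items of the current optimum and use Poisson processes to analyze the same selection rule for linear objectives, including on uniform matroids. Comparing sums of coin flips to a Poisson variable, as in Lemma~\ref{lemma:coins}, is standard; see Hoeffding~\cite{Hoeffding56} and Yan's bound on the correlation gap of uniform matroids~\cite{Yan11}. What we add is the comparison of the submodular algorithm to a single stopping rule.

\section{Submodular Secretary Problem}

We are given an offline algorithm $\mathcal{A}$ that maps each $L\subseteq U$ to a set $\mathcal{A}(L)\subseteq L$ of at most $k$ items, such that $v(\mathcal{A}(L))\geq\alpha\,v(T)$ for all $T\subseteq L$ with $|T|\leq k$. As in~\cite{KT17}, the output depends only on the set $L$, and outputs for different sets may be unrelated. Let $U^{\leq\ell}$ contain the first $\ell$ items to arrive, and write $A_\ell=\mathcal{A}(U^{\leq\ell})$.

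\begin{algorithm}[ht]
\caption{The algorithm of Kesselheim and T\"onnis}\label{alg:main}
Set $\ALG:=\emptyset$ and reject the first $s:=\lceil n/e\rceil-1$ items\;
\For{$\ell=s+1,\ldots,n$}{
  Let $j$ be the item of round $\ell$\;
  \If(\tcp*[f]{$j$ is tentatively selected}){$j\in A_\ell$}{
    \lIf{$|\ALG|<k$}{add $j$ to $\ALG$}
  }
}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $k\geq1$, Algorithm~\ref{alg:main} is $\frac{\alpha}{e}\left(1-\frac{\sqrt{k-1}}{(k+1)\sqrt{2\pi}}\right)$-competitive. More precisely, for all $n\geq ek$,
\[
\Ex{v(\ALG)}\geq\left(\frac1e-\frac1n\right)(1-\varepsilon_k)\,\alpha\,v(\OPT)\enspace.
\]
\end{theorem}

From now on we assume $n\geq ek$, so that $s=\lfloor n/e\rfloor\geq k$.

\subsection{Analysis Technique}

For each $L\subseteq U$, fix a numbering of its items by $1,\ldots,|L|$ in which the items of $\mathcal{A}(L)$ come first. Draw independent \emph{ranks} $R_1,\ldots,R_n$, with $R_\ell$ uniform on $\{1,\ldots,\ell\}$. We build the arrival order backwards from $U^{\leq n}=U$: the item of round $\ell$ is the one numbered $R_\ell$ in $U^{\leq\ell}$, and removing it leaves $U^{\leq\ell-1}$. This order is uniformly random. Moreover, \emph{the ranks after round $\ell$ determine $A_\ell$ and all tentative selections after round $\ell$.}

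Call a round $\ell>s$ a \emph{candidate} if $R_\ell\leq k$. Since $|A_\ell|\leq k$, tentative selections occur only in candidate rounds. The classic rule stops in the first round $\tau>s$ with $R_\tau=1$. We define its payoff by
\[
W=\begin{cases}
v(A_\tau)&\text{if $\tau$ exists and is among the first $k$ candidates,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{prop:compare}
$\Ex{v(\ALG)}\geq\Ex{W}$.
\end{proposition}

\begin{proof}
Throughout this proof, we condition on the set of candidates. This restricts each rank separately, so the ranks remain independent, and the rank of each candidate is uniform on $\{1,\ldots,k\}$. Let $t_1<\dots<t_m$ be the first $k$ candidates, or all of them if there are fewer. Let $S_i$ be the set of items tentatively selected in rounds $t_i,\ldots,t_m$, with $S_{m+1}=\emptyset$. There is room for all these items, so $S_1\subseteq\ALG$.

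The ranks after round $t_i$ determine $A_{t_i}$ and $S_{i+1}$. Given these ranks, each item of $A_{t_i}$ arrives in round $t_i$ with probability $1/k$. Hence the conditional expectation of $v(S_i)$ is
\[
v(S_{i+1})+\frac1k\sum_{j\in A_{t_i}}v(j\mid S_{i+1})\;\geq\;\frac1k\,v(A_{t_i})+\left(1-\frac1k\right)v(S_{i+1})\enspace,
\]
because the sum is at least $v(A_{t_i})-v(S_{i+1})$ by submodularity and monotonicity. Taking expectations and applying this for $i=1,\ldots,m$ gives
\[
\Ex{v(\ALG)}\geq\Ex{v(S_1)}\geq\sum_{i=1}^m\frac1k\left(1-\frac1k\right)^{i-1}\Ex{v(A_{t_i})}\enspace.
\]
The $i$th coefficient is the probability that $\tau=t_i$. This event depends only on ranks up to round $t_i$, so it is independent of $A_{t_i}$. Therefore the right-hand side equals $\Ex{W}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to bound $\Ex{W}$. Lemma~\ref{lemma:payoff} does so in terms of independent coin flips, and Lemma~\ref{lemma:coins} supplies the estimate that we need for them. Let $X_{s+1},\ldots,X_n$ be independent $0/1$ variables with $\Pr{X_\ell=1}=\frac{k-1}{\ell-1}$.

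\begin{lemma}\label{lemma:payoff}
We have $\Ex{W}\geq\frac{s}{n}\,Q\,\alpha\,v(\OPT)$, where
\[
Q=\sum_{\ell=s+1}^n\frac{1}{\ell-1}\,\Pr{X_{s+1}+\dots+X_{\ell-1}<k}\enspace.
\]
\end{lemma}

\begin{proof}
As in the classic problem, $\Pr{\tau=\ell}=\frac1\ell\prod_{i=s+1}^{\ell-1}\bigl(1-\frac1i\bigr)=\frac{s}{\ell(\ell-1)}$ for $\ell>s$. Conditioned on $\tau=\ell$, the ranks remain independent. For $s<i<\ell$, the rank $R_i$ is now uniform on $\{2,\ldots,i\}$, so round $i$ is a candidate with probability $\frac{k-1}{i-1}$. The ranks after round $\ell$, which determine $A_\ell$, are unaffected. Thus
\[
\Ex{W}=\sum_{\ell=s+1}^n\frac{s}{\ell(\ell-1)}\,\Pr{X_{s+1}+\dots+X_{\ell-1}<k}\,\Ex{v(A_\ell)}\enspace.
\]
The lemma now follows from the sampling bound
\begin{equation}\label{eq:sampling}
\Ex{v(A_\ell)}\geq\alpha\,\Ex{v(\OPT\cap U^{\leq\ell})}\geq\frac{\ell}{n}\,\alpha\,v(\OPT)\enspace.
\end{equation}
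Its first inequality is the guarantee of $\mathcal{A}$. For the second, list the items of $\OPT$ as $o_1,o_2,\ldots$. Submodularity gives $v(\OPT\cap U^{\leq\ell})\geq v(\emptyset)+\sum_{o_i\in U^{\leq\ell}}v(o_i\mid\{o_1,\ldots,o_{i-1}\})$, and each $o_i$ lies in $U^{\leq\ell}$ with probability $\ell/n$.
\end{proof}

\begin{lemma}\label{lemma:coins}
Let $k\geq2$, and let $X$ be a finite sum of independent $0/1$ variables with $\Ex{X}\geq k-1$. Then $\Ex{\min\{k,X\}}\geq(k-1)(1-\varepsilon_k)$.
\end{lemma}

\begin{proof}
For integers $a,y\geq0$ we have $\min\{k,a+y\}\leq\min\{k,a\}+y\cdot\mathbf{1}[a<k]$, with equality for $y\in\{0,1\}$. So replacing the summands of $X$, one at a time, by independent Poisson variables with the same means cannot increase $\Ex{\min\{k,X\}}$. Neither can lowering the mean of the resulting Poisson variable. Hence it suffices to treat a Poisson variable $X$ with mean $\lambda=k-1$.

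Its probabilities $p_i=e^{-\lambda}\lambda^i/i!$ satisfy $\lambda p_i=(i+1)p_{i+1}\geq i\,p_{i+1}$. By telescoping,
\[
\lambda-\Ex{\min\{k,X\}}=\sum_{i>k}(i-1-\lambda)\,p_i\leq\sum_{i>k}\bigl((i-1)\,p_i-i\,p_{i+1}\bigr)=k\,p_{k+1}=\frac{\lambda^2}{k+1}\,p_\lambda\enspace.
\]
Stirling's inequality gives $p_\lambda\leq1/\sqrt{2\pi\lambda}$, so the last term is at most $\lambda\varepsilon_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\frac sn\geq\frac1e-\frac1n$. By Proposition~\ref{prop:compare} and Lemma~\ref{lemma:payoff}, it is therefore enough to show $Q\geq1-\varepsilon_k$. Note that $\sum_{\ell=s+1}^n\frac1{\ell-1}\geq\ln\frac ns\geq1$. For $k=1$, all $X_\ell$ vanish and $Q$ equals this sum.

For $k\geq2$, the same bound shows that $X=X_{s+1}+\dots+X_n$ has mean at least $k-1$. Counting the first $k$ successes among the coins and applying Lemma~\ref{lemma:coins}, we get
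\[
(k-1)\,Q=\sum_{\ell=s+1}^n\Pr{X_\ell=1,\ X_{s+1}+\dots+X_{\ell-1}<k}=\Ex{\min\{k,X\}}\geq(k-1)(1-\varepsilon_k)\enspace.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHM26}
Hamed Abdi, Kiarash Banihashem, MohammadTaghi Hajiaghayi, and Danny Mittal.
\newblock The submodular secretary problem: Tight $1-1/e$ for monotone objectives, and strictly between $1/e$ and $1/2$ in general.
\newblock arXiv:2611.17292, 2026. Also listed as \emph{Optimal submodular secretary and beyond}.

\bibitem{BHZ13}
MohammadHossein Bateni, MohammadTaghi Hajiaghayi, and Morteza Zadimoghaddam.
\newblock Submodular secretary problem and extensions.
\newblock {\em ACM Trans.\ Algorithms}, 9(4):32, 2013.

\bibitem{BLSV24}
Krist\'of B\'erczi, Vasilis Livanos, Jos\'e~A. Soto, and Victor Verdugo.
\newblock Matroid secretary via labeling schemes.
\newblock arXiv:2411.12069, 2024.

\bibitem{BFNS14}
Niv Buchbinder, Moran Feldman, Joseph Naor, and Roy Schwartz.
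\newblock Submodular maximization with cardinality constraints.
\newblock In {\em Proc.\ 25th SODA}, pages 1433--1452, 2014.

\bibitem{FNS11}
Moran Feldman, Joseph Naor, and Roy Schwartz.
\newblock Improved competitive ratios for submodular secretary problems.
\newblock In {\em Proc.\ APPROX/RANDOM}, pages 218--229, 2011.

\bibitem{GRST10}
Anupam Gupta, Aaron Roth, Grant Schoenebeck, and Kunal Talwar.
\newblock Constrained non-monotone submodular maximization: Offline and secretary algorithms.
\newblock In {\em Proc.\ 6th WINE}, pages 246--257, 2010.

\bibitem{Hoeffding56}
Wassily Hoeffding.
\newblock On the distribution of the number of successes in independent trials.
\newblock {\em Ann.\ Math.\ Statist.}, 27(3):713--721, 1956.

\bibitem{KRTV13}
Thomas Kesselheim, Klaus Radke, Andreas T\"onnis, and Berthold V\"ocking.
\newblock An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions.
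\newblock In {\em Proc.\ 21st ESA}, pages 589--600, 2013.

\bibitem{KT17}
Thomas Kesselheim and Andreas T\"onnis.
\newblock Submodular secretary problems: Cardinality, matching, and linear constraints.
\newblock arXiv:1607.08805, 2016. Conference version in {\em Proc.\ APPROX/RANDOM}, 2017.

\bibitem{KK26}
Max Klimm and Martin Knaack.
\newblock Submodular welfare maximization with budget constraints in the random-order model.
\newblock arXiv:2606.22520, 2026.

\bibitem{Renyi62}
Alfr\'ed R\'enyi.
\newblock Th\'eorie des \'el\'ements saillants d'une suite d'observations.
\newblock {\em Ann.\ Fac.\ Sci.\ Univ.\ Clermont-Ferrand}, 8:7--13, 1962.

\bibitem{Yan11}
Qiqi Yan.
\newblock Mechanism design via correlation gap.
\newblock In {\em Proc.\ 22nd SODA}, pages 710--719, 2011.

\end{thebibliography}
\end{document}
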